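\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}

\def\Proof{{\sl Proof.}\ }
\def\ord{\mathrm{ord}\,}
\def\Cr{\mathrm{Cr}}
\def\cO{\mathcal{O}}
\def\la{\langle}
\def\ra{\rangle}
\def\p{\partial}

\title{Differential Cremona transformations in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an ordinary differential field of characteristic $0$. Ritt asked whether the automorphisms of the differential field $K\la x,y\ra$ obey an analogue of Noether's theorem on the plane Cremona group. We give a negative answer. For every $r$, the de Jonqui\`eres transformations and the transformations of order at most $r$ lie in a normal subgroup whose quotient is a free group of infinite rank. For algebraically closed $K$ we also give a finite test which decides whether an automorphism is a product of ordinary Cremona and de Jonqui\`eres transformations.
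\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Noether and Castelnuovo, the Cremona group $\Cr_2(k)=\mathrm{Aut}\,k(x,y)$ over an algebraically closed field $k$ is generated by the transposition of $x$ and $y$ and the de Jonqui\`eres transformations, which preserve $k(x)$. In three or more variables the situation is different. Hudson and Pan showed that generators of bounded degree do not suffice (see \cite{Pan}). Blanc, Lamy and Zimmermann \cite{BLZ} showed that the linear and de Jonqui\`eres transformations generate a proper subgroup.

Let $K$ be a field of characteristic $0$ with one derivation, and let $K\la x,y\ra$ be the field of rational functions in $x,y$ and all their derivatives. Its differential $K$-automorphisms are called {\em differential Cremona transformations}. The {\em order} of a transformation is the highest order of a derivative in its formulas. Among the problems which close his book \cite{Ritt}, Ritt asked whether these transformations have a structure theorem similar to Noether's. He also asked whether the differential L\"uroth theorem extends to two variables, and Ollivier \cite{Oll} showed that it does not. Analytic transformations of higher order were constructed by Tryhuk and Chrastinov\'a \cite{TC}. The tame automorphisms of the differential polynomial algebra in two variables form an amalgamated product \cite{DNU}.

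Denote by $H$ the group generated by $\Cr_2(K)$ and the differential de Jonqui\`eres transformations, which are fractional linear in $y$ over $K\la x\ra$. The Legendre transformation $(y'/x',\,y-xy'/x')$ has order $1$ and does not belong to $H$. We claim no novelty for the mere existence of transformations outside $H$; this may be contained in \cite{Oll}, which we were unable to consult. The substance of Ritt's question is whether the list of generators can be completed by some transformations of low order.

Our main result is that it cannot. We construct a homomorphism from the differential Cremona group onto a free group of infinite rank. It is trivial on $H$, and on every transformation which preserves a subfield of differential transcendence degree one. It sends the transformations of order at most $r$ into a finitely generated free factor. The free generators are the images of transformations
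$$
\varphi_n=\bigl(y^{(n)}/x^{(n)},\,w_n\bigr),\qquad n\geq 2,
$$
where $w_n$ is obtained from a Pad\'e approximant. We also determine what remains of Noether's theorem. The group $H$ is an amalgamated product, and for algebraically closed $K$ its elements are characterized by finitely many Frobenius conditions. We do not describe a generating set of the whole group, and we do not treat three or more variables.

The method comes from the proof by Makar-Limanov and Umirbaev \cite{MLU} that the automorphism group of the free Poisson field in two variables is $\Cr_2(k)$. They pass to the universal enveloping algebra of the field, which has a weak algorithm \cite{Cohn}, and compare the leading terms of two bases of the universal differential module. In the Poisson case these terms are Lie elements, and no step of the algorithm can occur. In our case steps do occur. They form a path in a tree, as in Serre's treatment \cite{Serre} of Nagao's theorem on $GL_2(k[t])$, and we measure how far each step is from being a change of variables.

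Some of the tools are familiar in control theory. The bases in Lemma \ref{l2} are the infinitesimal Brunovsk\'y forms of \cite{AMP}, and our condition of height zero is the linearizability condition of \cite{JR}. Differentiation with respect to the highest derivatives, used in Lemma \ref{l8}, goes back to Hilbert (see \cite{AP}).

Section 2 fixes the notation. In Section 3 we apply the weak algorithm to the universal differential module and attach two invariants to the vertices of its tree. The group $H$ is described in Section 4. The free quotients are constructed in Section 5, which does not depend on Section 4.

\section{Definitions and notations}

Throughout, $K$ is a field of characteristic $0$ with a derivation $a\mapsto a'$, possibly zero, and $Q=K\la x,y\ra$. Put $Q_{-1}=K$ and
$$
Q_i=K(x,y,x',y',\ldots,x^{(i)},y^{(i)}),\qquad i\geq 0.
$$
The order of $q\in Q\setminus K$ is the least $i$ such that $q\in Q_i$.

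Let $G$ be the group of differential $K$-automorphisms of $Q$. We write $\varphi=(f,g)$ if $\varphi(x)=f$ and $\varphi(y)=g$, and denote by $\ord\varphi$ the larger of the orders of $f$ and $g$. The differential transcendence degree of $Q$ over $K$ is $2$, so every pair $f,g$ with $K\la f,g\ra=Q$ defines an element of $G$. In particular, $\Cr_2(K)\subset G$. The {\em de Jonqui\`eres group} $J$ consists of the transformations
$$
\left(\frac{a_0x+b_0}{c_0x+d_0},\ \frac{a_1y+b_1}{c_1y+d_1}\right),
$$
where the two matrices of coefficients belong to $GL_2(K)$ and $GL_2(K\la x\ra)$, respectively. Thus $H$ is generated by $\Cr_2(K)$ and $J$.

The universal enveloping algebra $Q^e$ of the differential field $Q$ is the ring $Q[\p]$ of linear differential operators, with $\p q=q\p+q'$. It has left and right division algorithms with respect to the degree in $\p$. Consequently, its units are the nonzero elements of $Q$, and its finitely generated torsion-free modules are free.

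The universal differential module $\Omega$ is the space of K\"ahler differentials of $Q$ over $K$, with $\p(a\,dq)=a'dq+a\,dq'$. It is a free left $Q^e$-module, and $df,dg$ is a basis for every $(f,g)\in G$. The group $G$ acts on $\Omega$ semilinearly. This action commutes with $\p$ and with the exterior derivative $d:\Omega\to\Lambda^2\Omega$. For a subfield $C\subset Q$ we denote by $Q\,dC$ the span of the differentials of its elements. Put $\Omega_i=Q\,dQ_i$ for $i\geq 0$ and $\Omega_i=0$ for $i<0$.

We call a field $C$ with $K\subset C\subset Q$ {\em closed} if it is algebraically closed in $Q$. The fields $Q_i$ are closed, and so is every intersection of closed fields. If $C$ is closed, then the following conditions are equivalent: $q\in C$; $dq\in Q\,dC$; every $C$-derivation of $Q$ annihilates $q$.

A finite dimensional $Q$-subspace $W\subset\Omega$ is {\em integrable} if $dW\subset W\wedge\Omega$. A space spanned by differentials $dq$ is integrable.

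\begin{lm}\label{l1}
Let $W\subset\sum_a Q\,dq_a$ be integrable, and let $\xi$ be a $K$-derivation of $Q$ with $\xi(q_a)=0$ for all $a$. If $\sum_a e_a\,dq_a\in W$, then $\sum_a\xi(e_a)\,dq_a\in W$.
\end{lm}
\Proof The second form is the contraction of $d(\sum_a e_a\,dq_a)$ with $\xi$. Since $\xi$ vanishes on $W$, contraction with $\xi$ maps $W\wedge\Omega$ into $W$. $\Box$

\section{The tree of the universal differential module}

Let $D$ be the skew field of fractions of $Q^e$. The degree extends to $D$, and $\cO=\{A\in D\mid\deg A\leq 0\}$ is a discrete valuation ring. Its maximal ideal is $\p^{-1}\cO=\cO\p^{-1}$ and its residue field is $Q$. Put $V=D\otimes_{Q^e}\Omega$. A {\em lattice} is a subset
$$
\la\alpha,\beta\ra=\cO\alpha+\cO\beta,
$$
where $\alpha,\beta$ is a basis of the left $D$-space $V$. The lattices $\p^i\Lambda$, $i\in\mathbb Z$, form the {\em class} $[\Lambda]$ of $\Lambda$. We abbreviate the class of $\la\alpha,\beta\ra$ to $[\alpha,\beta]$. Two classes are adjacent if they have representatives with $\p^{-1}\Lambda\subsetneq\Lambda'\subsetneq\Lambda$.

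We use the following facts from \cite[Chapter II, 1.1]{Serre}, which hold over any skew field with a discrete valuation. The classes are the vertices of a tree. Any two lattices have the form $\la\alpha,\beta\ra$ and $\la\p^a\alpha,\p^b\beta\ra$ for a suitable basis. For every basis, the vertices $[\p^i\alpha,\beta]$, $i\in\mathbb Z$, are the consecutive vertices of a line without backtracking.

The group $G$ acts on this tree. Put $\Lambda_0=\la dx,dy\ra$ and $o=[\Lambda_0]$, and denote by $S(\varphi)$ the shortest path from $o$ to $\varphi o$. For a lattice $\Lambda$ put
$$
W(\Lambda)=\Lambda\cap\Omega.
$$
This is a vector space over $Q$. For example, $W(\p^i\Lambda_0)=\Omega_i$.

\begin{lm}\label{l2}
Every lattice has the form $\Lambda=\la\p^a\omega_1,\p^b\omega_2\ra$, where $\omega_1,\omega_2$ is a basis of the $Q^e$-module $\Omega$ and $a,b\in\mathbb Z$. The forms $\p^i\omega_1$, $0\leq i\leq a$, and $\p^i\omega_2$, $0\leq i\leq b$, are a basis of $W(\Lambda)$.
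\end{lm}
\Proof For $0\neq\omega\in\Omega$ let $\mathrm{Deg}\,\omega$ be the least $i$ with $\omega\in\p^i\Lambda$. The class of $\p^{-\mathrm{Deg}\,\omega}\omega$ in the plane $\Lambda/\p^{-1}\Lambda$ is the {\em leading term} of $\omega$. The function $\mathrm{Deg}$ is bounded below, because $\Lambda\subset\p^N\Lambda_0$ for some $N$ and $\Omega_{-1}=0$.

Choose a basis $\omega_1,\omega_2$ of $\Omega$ with the least sum of degrees, and assume that $j=\mathrm{Deg}\,\omega_2-\mathrm{Deg}\,\omega_1\geq 0$. If the leading terms were proportional, we could lower the degree of $\omega_2$ by subtracting $q\p^j\omega_1$ for some $q\in Q$. So they are independent. Nakayama's lemma gives the first statement, with $a=-\mathrm{Deg}\,\omega_1$ and $b=-\mathrm{Deg}\,\omega_2$. The second holds because $\cO\p^a\cap Q^e$ consists of the operators of degree at most $a$. $\Box$

The number $|a-b|$ is determined by the dimensions of the spaces $W(\p^i\Lambda)$. We call it the {\em gap} of the vertex $[\Lambda]$. The {\em height} of $[\Lambda]$ is the supremum of the dimensions of the nonintegrable spaces among the $W(\p^i\Lambda)$, $i\in\mathbb Z$. The height is $0$ if all these spaces are integrable. Both the gap and the height are invariant under $G$.

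If $(f,g)\in G$, then the vertex $[\p^i df,dg]$ has gap $|i|$. It has height $0$, since all its spaces are spanned by differentials.

Call a lattice {\em large} if $\Lambda+\Omega=V$. Since $D=Q^e\oplus\p^{-1}\cO$, this means that $a,b\geq-1$ in Lemma \ref{l2}. In that case $\dim W(\Lambda)=a+b+2$. A lattice which contains a large lattice is large.

\begin{lm}\label{l3}
(i) If $\Lambda'\subset\Lambda$ and $\Lambda'$ is large, then $W(\Lambda)/W(\Lambda')\cong\Lambda/\Lambda'$.

(ii) If $\Lambda\cap\Lambda'$ is large, then $W(\Lambda+\Lambda')=W(\Lambda)+W(\Lambda')$.
\end{lm}
\Proof In (i), the equality $\Lambda'+\Omega=V$ gives $\Lambda=\Lambda'+W(\Lambda)$. In (ii), let $\omega=l+l'\in\Omega$ with $l\in\Lambda$ and $l'\in\Lambda'$. Write $l=\omega_1+l_1$ with $\omega_1\in\Omega$ and $l_1\in\Lambda\cap\Lambda'$. Then $\omega_1\in W(\Lambda)$ and $\omega-\omega_1\in W(\Lambda')$. $\Box$

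\begin{pr}\label{p1}
Let $\varphi\in G$ and $r=\ord\varphi$.

(i) The path $S(\varphi)$ has length $2r$. In particular, $\ord\varphi^{-1}=r$.

(ii) The spaces $W(\Lambda)$ with $[\Lambda]\in S(\varphi)$ are exactly the spaces $\Omega_i\cap\varphi\Omega_j$, where $i,j\in\mathbb Z$.

(iii) The space $\Omega_i\cap\varphi\Omega_j$ is integrable if $\max(i,j)\geq 2r-1$. Hence for $r\geq 1$ the vertices of $S(\varphi)$ have height at most $4r-2$.
\end{pr}
\Proof Write $\Lambda_0=\la\alpha,\beta\ra$ and $\varphi\Lambda_0=\la\p^a\alpha,\p^b\beta\ra$ with $a\geq b$. Then $a$ is the least integer with $\varphi\Lambda_0\subset\p^a\Lambda_0$, so $a=r$. Both lattices are large and meet $\Omega$ in dimension $2$. By Lemma \ref{l3}(i) they have the same codimension in their sum, whence $b=-r$. Thus $S(\varphi)$ consists of the classes of $\Lambda_t=\la\p^t\alpha,\beta\ra$, $0\leq t\leq 2r$. This proves (i).

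For all $m\in\mathbb Z$ we have
\begin{equation}\label{f1}
\p^m\Lambda_t=\p^{m+t}\Lambda_0\cap\p^{m+r}\varphi\Lambda_0=\p^m\Lambda_0+\p^{m+t-r}\varphi\Lambda_0.
\end{equation}
So $W(\p^m\Lambda_t)=\Omega_i\cap\varphi\Omega_j$ with $i=m+t$ and $j=m+r$. This accounts for all pairs with $|i-j|\leq r$. For the other pairs the intersection equals $\Omega_i$ or $\varphi\Omega_j$, which belongs to an endpoint of the path and is integrable. This proves (ii).

The two summands in (\ref{f1}) both contain $\p^{m+t-2r}\Lambda_0$, which is large if $i=m+t\geq 2r-1$. In this case Lemma \ref{l3}(ii) gives $W(\p^m\Lambda_t)=\Omega_m+\varphi\Omega_{m+t-r}$, and this space is spanned by differentials. The case $j\geq 2r-1$ follows by passing to $\varphi^{-1}$. Finally, $\dim\Omega_{2r-2}=4r-2$. $\Box$

It follows that the stabilizer of $o$ is $\Cr_2(K)$.

\begin{lm}\label{l4}
(i) Let $\omega,\theta$ be a basis of $\Omega$, and let $\varphi\in G$ preserve $Q^e\omega$. Then $\varphi$ fixes $[\p^i\omega,\theta]$ for all large $i$. In particular, every element of $J$ fixes $[\p^idx,dy]$ for all large $i$.

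(ii) If $\varphi\in G$ preserves a differential subfield $F\supset K$ of differential transcendence degree one over $K$, then $\varphi$ fixes a vertex.
\end{lm}
\Proof (i) The forms $\varphi\omega,\varphi\theta$ are a basis of $\Omega$. Hence $\varphi\omega=q\omega$ and $\varphi\theta=q_1\theta+A\omega$, where $q,q_1\in Q\setminus\{0\}$ and $A\in Q^e$. For $i\geq\deg A$ we get $\la\p^i\varphi\omega,\varphi\theta\ra=\la\p^i\omega,\theta\ra$.

(ii) The differentials of the elements of $F$ span a $D$-line in $V$. Its intersection $N$ with $\Omega$ is stable under $\varphi$. The module $\Omega/N$ is torsion-free of rank one, hence free. So $N=Q^e\omega$ for some basis $\omega,\theta$ of $\Omega$, and (i) applies. $\Box$

\section{Products of de Jonqui\`eres transformations}

We need two lemmas on closed subfields. The first says that integrability of an intersection produces rational first integrals.

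\begin{lm}\label{l5}
Let $A$ and $B$ be closed subfields of finite transcendence degree over $K$. If $W=Q\,dA\cap Q\,dB$ is integrable, then $W=Q\,d(A\cap B)$.
\end{lm}
\Proof Choose a transcendence basis $a_1,\ldots,a_m$ of $A$ over $K$ such that $a_1,\ldots,a_e$ is a transcendence basis of the compositum $AB$ over $B$. Let $D_1,\ldots,D_e$ be the commuting $B$-derivations of $AB$ dual to $a_1,\ldots,a_e$. Then $W$ has the basis
$$
\omega_j=da_j-\sum_{i\leq e}D_i(a_j)\,da_i,\qquad e<j\leq m.
$$
Let $\xi$ be an $A$-derivation of $Q$. By Lemma \ref{l1}, $\sum_{i\leq e}\xi(D_ia_j)\,da_i\in W$, so $\xi(D_ia_j)=0$. Thus $D_ia_j\in A$, and therefore $D_iA\subset A$. It follows that the Taylor homomorphism
$$
\tau:AB\to AB[[T_1,\ldots,T_e]],\qquad \tau(q)=\sum_\nu \frac{D^\nu q}{\nu!}\,T^\nu,
$$
fixes $B$ and maps $A$ into $A[[T_1,\ldots,T_e]]$.

Fix $j>e$. Let $P$ be an irreducible polynomial over $B$, with one coefficient equal to $1$, such that $P(a_1,\ldots,a_e,a_j)=0$. It is absolutely irreducible since $B$ is closed. It vanishes at the point
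$$
(a_1+T_1,\ldots,a_e+T_e,\tau(a_j)),
$$
whose first $e$ coordinates are algebraically independent over $AB$. So the polynomials over $AB$ of degree at most $\deg P$ which vanish at this point are the scalar multiples of $P$. But they are also the solutions of a system of linear equations with coefficients in $A$. Consequently, all coefficients of $P$ belong to $A\cap B$.

Now differentiate the relation $P(a_1,\ldots,a_e,a_j)=0$. We find that a nonzero multiple of $\omega_j$ is a linear combination of the differentials of these coefficients. Hence $W\subset Q\,d(A\cap B)$. The opposite inclusion is obvious. $\Box$

\begin{lm}\label{l6}
Let $E\subset Q_j$ be a closed subfield, where $j\geq 0$, and let $u\in E$ have order $j$. Then $u',u'',\ldots$ are algebraically independent over $E$, and the field $E(u',u'',\ldots)$ is closed.
\end{lm}
\Proof We may assume that $u$ depends on $x^{(j)}$. For $i\geq 1$ the element $u^{(i)}$ is a polynomial of degree one in $x^{(j+i)}$ over $Q_{j+i-1}(y^{(j+i)})$. Hence the elements $u^{(i)}$ and $y^{(j+i)}$, $i\geq 1$, are algebraically independent over $Q_j$ and generate $Q$ over $Q_j$. So $Q_j(u',u'',\ldots)$ is closed. Since $E$ is algebraically closed in $Q_j$, the field $E(u',u'',\ldots)$ is algebraically closed in $Q_j(u',u'',\ldots)$. $\Box$

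\begin{theor}\label{t1}
Let $K$ be algebraically closed, and let $\varphi\in G$ have order $r$. The following conditions are equivalent:

(i) $\varphi$ is a product of elements of $\Cr_2(K)$ and $J$;

(ii) all vertices of $S(\varphi)$ have height $0$;

(iii) the spaces $\Omega_i\cap\varphi\Omega_j$ are integrable for $0\leq i,j\leq 2r-2$.

\noindent For an arbitrary $K$, (ii) and (iii) are equivalent and follow from (i).
\end{theor}
\Proof The equivalence of (ii) and (iii) is contained in Proposition \ref{p1}.

Since $S(\varphi\psi)\subset S(\varphi)\cup\varphi S(\psi)$, the transformations which satisfy (ii) form a subgroup. This subgroup contains $\Cr_2(K)$. If $\varphi\in J$, then by Lemma \ref{l4} the ray $[\p^idx,dy]$, $i\geq 0$, meets its image under $\varphi$. So $S(\varphi)$ lies in the union of these two rays, whose vertices have height $0$. Thus (i) implies (ii).

We prove that (ii) implies (i) by induction on $r$. The case $r=0$ is clear. Let $r\geq 1$.

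{\em The first return to gap $0$.} The second vertex of $S(\varphi)$ is $[\p\omega,\theta]$ for some $Q$-basis $\omega,\theta$ of $\Omega_0$. The neighbors of a vertex $[\p^t\omega,\theta]$ are $[\p^{t+1}\omega,\theta]$ and the vertices $[\p^{t-1}\omega,\theta+q\p^t\omega]$, $q\in Q$. Therefore the path first raises $t$ for some steps and then lowers it. After it has begun to lower $t$, raising $t$ would be backtracking. The path cannot end while $t>0$, because $\varphi o$ has gap $0$. So it reaches a vertex
$$
v=[\omega,\theta_1]\neq o,\qquad \theta_1\in\theta+Q^e\omega,
$$
and the preceding vertex is $[\p\omega,\theta_1]$.

Put $\Lambda=\la\omega,\theta_1\ra$ and $P=W(\Lambda)=Q\omega+Q\theta_1$. Then $P\neq\Omega_0$. By (ii), Proposition \ref{p1}(ii) and Lemma \ref{l5}, we have $P=Q\,dE$ for a finitely generated closed subfield $E$ of transcendence degree $2$. The line
$$
\Omega_0\cap P=Q\omega=W(\la\omega,\p^{-1}\theta\ra)
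$$
is also integrable, since it belongs to the second vertex of the path. By Lemma \ref{l5} it equals $Q\,d(Q_0\cap E)$. The generalized L\"uroth theorem \cite{Sam} says that a subfield of $K(x,y)$ of transcendence degree one over $K$ is rational. So $Q_0\cap E=K(u)$, and $Q\omega=Q\,du$.

{\em A common field.} Let $j$ be the least integer with $E\subset\varphi Q_j$. We claim that $u\notin\varphi Q_{j-1}$. This is clear for $j=0$. If $j\geq 1$, then $\Lambda$ is properly contained in $\p^j\varphi\Lambda_0$ and is not contained in $\p^{j-1}\varphi\Lambda_0$. So the vertex which follows $v$ on $S(\varphi)$ is the class of $\Lambda\cap\p^{j-1}\varphi\Lambda_0$. If $u\in\varphi Q_{j-1}$, this lattice is $\la\omega,\p^{-1}\theta_1\ra$, which represents the vertex preceding $v$. This contradiction proves the claim.

Apply Lemma \ref{l6} to $u\in Q_0$ and to $\varphi^{-1}u\in\varphi^{-1}E$. We see that the fields $Q_0(u',u'',\ldots)$ and $E(u',u'',\ldots)$ are closed. Their differentials span the same space $Q^e\omega+Q\theta=Q^e\omega+Q\theta_1$. Hence
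\begin{equation}\label{f2}
Q_0(u',u'',\ldots)=E(u',u'',\ldots).
\end{equation}

{\em The de Jonqui\`eres factor.} The field $K(u)$ is closed. So $Q_0$ and $E$ are the function fields of geometrically integral smooth projective curves $X_0$ and $X_1$ over $K(u)$. By (\ref{f2}) these curves become isomorphic over the purely transcendental extension $K\la u\ra$ of $K(u)$. In particular, they have the same genus.

The inclusion $E\subset Q_0(u',\ldots,u^{(N)})$, valid for large $N$, is a rational map $X_0\times\mathbb A^N\dashrightarrow X_1$. If the genus were positive, this map would be constant along $\mathbb A^N$. Then $E\subset Q_0$, contrary to $P\neq\Omega_0$. So the genus is $0$.

By Tsen's theorem a conic over $K(u)$ has a rational point. Hence $Q_0=K(u,s)$ and $E=K(u,s_1)$. By (\ref{f2}), $s_1$ is a fractional linear function of $s$ over $K\la u\ra$. Thus $\psi=(u,s_1)$ is the product of $(u,s)\in\Cr_2(K)$ and an element of $J$, and $\psi o=v$. The path $S(\psi^{-1}\varphi)$ is the image under $\psi^{-1}$ of the part of $S(\varphi)$ from $v$ to $\varphi o$. So $\psi^{-1}\varphi$ satisfies (ii) and has smaller order, and the induction is complete. $\Box$

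A space with basis $\omega_1,\ldots,\omega_m$ is integrable if and only if $d\omega_i\wedge\omega_1\wedge\ldots\wedge\omega_m=0$ for all $i$. Thus (iii) is a finite computation.

\begin{co}\label{c1}
If $K$ is a constructive algebraically closed differential field, then membership in $H$ is decidable for elements of $G$.
\end{co}

For example, the Legendre transformation $\varphi=(\lambda,y-\lambda x)$ with $\lambda=y'/x'$ has $\Omega_0\cap\varphi\Omega_0=Q(dy-\lambda\,dx)$. This line is not integrable, so $\varphi\notin H$.

\begin{pr}\label{p2}
For every $K$, the group $H$ is the free product of $\Cr_2(K)$ and $J$ amalgamated along their intersection.
\end{pr}
\Proof Let $e$ be the edge from $o$ to $[\p\,dx,dy]$. An element of $\Cr_2(K)$ fixes $e$ if and only if it preserves $Q\,dx$, that is, if and only if it belongs to $J$. Let $\varphi\in J\setminus\Cr_2(K)$. The ray $[\p^idx,dy]$, $i\geq 0$, meets its image under $\varphi$, and neither ray contains the origin of the other, by comparison of gaps. So $S(\varphi)$ begins with $e$ and ends with the reverse of $\varphi e$. Consequently, a reduced word which contains a factor from $J\setminus\Cr_2(K)$ gives a path of positive length without backtracking. Such a word moves $o$. $\Box$

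\section{Free quotients of the differential Cremona group}

In this section $K$ is again arbitrary. Call a vertex {\em standard} if its gap and its height are both $0$. For example, $o$ is standard.

Let $\Phi$ be the free group on the symbols $t_2,t_3,\ldots$\,. We label the oriented edges of the tree by elements of $\Phi$. An edge from a standard vertex to a vertex of height $2n-1$, where $n\geq 2$, has the label $t_n$. Its reverse has the label $t_n^{-1}$. All other edges have the label $1$.

The product of the labels along a path is not changed by removing a backtrack, so it depends only on the endpoints. Denote by $\chi(\varphi)$ the product along any path from $o$ to $\varphi o$. The labels are invariant under $G$. Passing from $o$ to $\varphi\psi o$ through $\varphi o$, we see that
$$
\chi:G\to\Phi
$$
is a homomorphism. It remains to find transformations on which it is not trivial.

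Fix $n\geq 2$ and put
$$
\lambda=y^{(n)}/x^{(n)},\qquad F=K\la\lambda\ra,\qquad F_i=K(\lambda,\lambda',\ldots,\lambda^{(i)}),\qquad F_{-1}=K.
$$
The elements $\lambda^{(i)}$ and $x^{(i)}$ with $i\geq 0$, together with $y,\ldots,y^{(n-1)}$, are algebraically independent over $K$ and generate $Q$.

Let $Z$ be the $F$-space with basis $x^{(i)},y^{(i)}$, $0\leq i<n$. The coordinates of an element in this basis will be called its {\em coefficients}. Every $z\in Z$ can be written uniquely as
$$
z=\sum_{i=0}^{n-1}(-1)^i\,i!\,\bigl(a_ix^{(n-1-i)}+b_iy^{(n-1-i)}\bigr),\qquad a_i,b_i\in F.
$$
Introduce a variable $s$ and put
$$
a(s)=\sum_{i<n}a_is^i,\qquad b(s)=\sum_{i<n}b_is^i,\qquad \hat\lambda(s)=\sum_{i\geq 0}\frac{\lambda^{(i)}}{i!}\,s^i .
$$
We attach to $z$ the power series $\rho(z)=a+b\hat\lambda=\sum_i\rho_i(z)s^i$, and put
$$
Z_l=\{z\in Z\mid\rho_0(z)=\ldots=\rho_{l-1}(z)=0\}.
$$
The space $Z_l$ has a basis with coefficients in $F_{l-1}$.

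Let $\nabla$ be the derivation of $F[[s]]$ obtained by subtracting $d/ds$ from the coefficientwise derivative. Then $\nabla\hat\lambda=0$. Since $y^{(n)}=\lambda x^{(n)}$, the derivative $z'$ is the sum of $\rho_0(z)x^{(n)}$ and the element of $Z$ which corresponds to the pair $\nabla a,\nabla b$. Therefore
\begin{equation}\label{f3}
z'\in Z_{l-1}\quad\mbox{and}\quad\rho_{l-1}(z')=-l\rho_l(z)\qquad\mbox{for } z\in Z_l,\ l\geq 1.
\end{equation}

\begin{lm}\label{l7}
We have $\dim_F Z_l=2n-l$ for $0\leq l\leq 2n$. The line $Z_{2n-1}$ contains an element $w=w_n$ with $b_0(w)=1$, and $\varphi_n=(\lambda,w)$ belongs to $G$.
\end{lm}
\Proof Suppose that $a,b\in F[s]$ have degree less than $m$ and that $a+b\hat\lambda$ is divisible by $s^{2m}$. The coefficients of $s^m,\ldots,s^{2m-1}$ give a linear system for $b$ with the matrix
$$
\left(\frac{\lambda^{(m+i-j)}}{(m+i-j)!}\right)_{0\leq i,j<m}.
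$$
Its determinant contains the monomial $(\lambda^{(m)})^m$, so $a=b=0$.

The case $m=n$ gives $Z_{2n}=0$. Each $Z_{l+1}$ is defined in $Z_l$ by one equation, so the dimensions are as stated. If $z\in Z_{2n-1}$ has $b_0=0$, then also $a_0=0$. Dividing $a$ and $b$ by $s$ and taking $m=n-1$, we get $z=0$. So $w$ exists.

By (\ref{f3}), $w^{(i)}\in Z_{2n-1-i}\setminus Z_{2n-i}$ for $0\leq i\leq 2n-1$. These elements are therefore a basis of $Z$. Hence $x,y\in K\la\lambda,w\ra$. $\Box$

For $n=2$ the formulas are short. Put $c=-\lambda''/(2\lambda')$ and $p=y-\lambda x$. Then $w=y'-\lambda x'+\lambda'x-cp$, and the inverse transformation is given by
$$
p=-\frac{w'+cw}{c'+c^2},\qquad x=\frac{w-p'+cp}{2\lambda'},\qquad y=p+\lambda x.
$$

We now follow the weak algorithm for $\varphi_n$. The relation
$$
x^{(n)}d\lambda=dy^{(n)}-\lambda\,dx^{(n)}
$$
gives $\la d\lambda,dx^{(n)}\ra=\p^n\Lambda_0$. Put
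$$
L_j=\la\p^{j-1}d\lambda,\,dx^{(n-1)}\ra,\qquad v_j=[L_j],\qquad j\geq 0.
$$
Then $L_0=\p^{n-1}\Lambda_0$, and $v_0,v_1,\ldots$ is a ray starting at $o$. All the $L_j$ are large. By Lemma \ref{l3}(i),
\begin{equation}\label{f4}
W(L_j)=\Omega_{n-1}+\sum_{0\leq i<j}Q\,d\lambda^{(i)},\qquad \dim W(L_j)=2n+j.
\end{equation}
Let $z\in Z_l$ have coefficients in $F_{l-1}$. Then $z^{(l)}$ belongs to $Z$ and has coefficients in $F_{2l-1}$. So $dz^{(l)}\in L_{2l}$ by (\ref{f4}), that is,
\begin{equation}\label{f5}
dz\in\p^{-l}L_{2l}.
\end{equation}

\begin{lm}\label{l8}
(i) The vertex $v_1$ has height $2n-1$.

(ii) $v_{4n-2}=[\p^{2n-2}d\lambda,dw]$.

(iii) None of the vertices $v_1,\ldots,v_{4n-2}$ is standard.
\end{lm}
\Proof (i) Put $\theta=dy^{(n-1)}-\lambda\,dx^{(n-1)}$. Then $\p\theta=x^{(n)}d\lambda-\lambda'dx^{(n-1)}$ belongs to $L_1$. Lemma \ref{l3}(i), applied to $\p^iL_0\subset\p^iL_1$, gives
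$$
W(\p^iL_1)=\Omega_{n-1+i}+Q\,d\lambda^{(i)}\quad(i\geq 0),\qquad W(\p^{-1}L_1)=\Omega_{n-2}+Q\theta.
$$
The spaces with $i\geq 0$ are integrable. The last space has dimension $2n-1$ and does not contain $dx^{(n-1)}$. By Lemma \ref{l1} with $\xi=\p/\p y^{(n)}$, it is not integrable. The spaces with $i<-1$ are contained in it.

(ii) The coefficients of $w$ lie in $F_{2n-2}$. By (\ref{f5}) with $l=2n-1$, the lattice $\la d\lambda^{(4n-3)},dw^{(2n-1)}\ra$ is contained in $L_{4n-2}$. Both lattices are large and meet $\Omega$ in dimension $6n-2$. They coincide by Lemma \ref{l3}(i).

(iii) For odd $j$ the dimension in (\ref{f4}) is odd, so $v_j$ has an odd gap. By (ii), the gap of $v_{4n-2}$ is $2n-2>0$. It remains to consider $v_{2l}$ with $1\leq l\leq 2n-2$. Suppose that this vertex is standard, and put
$$
P=W(\p^{-l}L_{2l}),\qquad P_1=W(\p^{-l-1}L_{2l})=\{\omega\in P\mid\p\omega\in P\}.
$$
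Since the gap is $0$, Lemma \ref{l2} and (\ref{f4}) give $\dim P=2n$. Since the height is $0$, the space $P_1$ is integrable.

Choose a basis $z_1,\ldots,z_{2n-l}$ of $Z_l$ and an element $\tilde z\in Z_{l-1}\setminus Z_l$, all with coefficients in $F_{l-1}$. Denote the elements
$$
z_1,\ldots,z_{2n-l},\ \lambda,\lambda',\ldots,\lambda^{(l-1)}
$$
by $q_1,\ldots,q_{2n}$. Together with $\lambda^{(l)}$ and $\tilde z$ they are algebraically independent over $K$. By (\ref{f4}) and (\ref{f5}) the forms $dq_a$ belong to $P$, so they are a basis of $P$.

By (\ref{f3}),
\begin{equation}\label{f6}
z_a'\in\gamma\rho_l(z_a)\,\tilde z+\sum_b F_l\,z_b,\qquad\mbox{where}\quad \gamma=-l/\rho_{l-1}(\tilde z)\in F_{l-1}.
\end{equation}
Thus all the $q_a'$ are rational functions of $q_1,\ldots,q_{2n},\lambda^{(l)},\tilde z$. Let $\xi_1$ and $\xi_2$ be the partial derivatives with respect to the last two of these variables, extended to derivations of $Q$. A form $\sum_a e_a\,dq_a$ belongs to $P_1$ if and only if
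\begin{equation}\label{f7}
\sum_a e_a\,\xi_1(q_a')=0,\qquad \sum_a e_a\,\xi_2(q_a')=0.
\end{equation}
In that case the elements $\xi_1(e_a)$ also satisfy (\ref{f7}), by Lemma \ref{l1}. Applying $\xi_1$ to the second equation, we conclude that every form in $P_1$ satisfies
\begin{equation}\label{f8}
\sum_a e_a\,\xi_1\xi_2(q_a')=0.
\end{equation}

We have $\xi_2(q_a')=0$ when $q_a$ is one of the $\lambda^{(i)}$. For the other $q_a$, formula (\ref{f6}) and the definition of $\rho_l$ give
$$
\xi_2(z_a')=\gamma\rho_l(z_a),\qquad \xi_1\xi_2(z_a')=\gamma\,b_0(z_a)/l!.
$$
Since $l\leq 2n-2$, the element $w$ belongs to $Z_{l+1}$. Write $w=\sum_a e_az_a$ with $e_a\in F$, and consider the form
$$
\sum_a e_a\,dz_a+e\,d\lambda^{(l-1)},\qquad\mbox{where}\quad e=-\sum_a e_a\,\xi_1(z_a').
$$
It satisfies the first equation of (\ref{f7}) by the choice of $e$, and the second because $\rho_l(w)=0$. So it belongs to $P_1$. But for this form the left side of (\ref{f8}) equals $\gamma\,b_0(w)/l!=\gamma/l!\neq 0$. This is a contradiction. $\Box$

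\begin{theor}\label{t2}
Let $K$ be an arbitrary ordinary differential field of characteristic $0$. The homomorphism $\chi$ maps the group $G$ of differential $K$-automorphisms of $K\la x,y\ra$ onto the free group $\Phi$ of infinite rank. More precisely:

(i) $\chi(\varphi_n)=t_n$ for all $n\geq 2$;

(ii) $\chi(\varphi)=1$ if $\varphi\in H$, or if $\varphi$ preserves a differential subfield of differential transcendence degree one over $K$;

(iii) if $\ord\varphi\leq r$, then $\chi(\varphi)$ belongs to the subgroup generated by the $t_n$ with $n<2r$.
\end{theor}
\Proof (i) By Lemma \ref{l8}(ii), we can go from $o$ to $\varphi_no=[d\lambda,dw]$ as follows. First pass through $v_0,v_1,\ldots,v_{4n-2}$, and then through the vertices $[\p^id\lambda,dw]$ with $i$ decreasing from $2n-2$ to $0$. The first edge has the label $t_n$ by Lemma \ref{l8}(i). The other edges of the first part have no standard endpoint, by Lemma \ref{l8}(iii). All vertices of the second part have height $0$. So every label except the first is $1$.

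(ii) Suppose that $\varphi$ fixes a vertex $v$. Go from $o$ to $v$ by any path, and then to $\varphi o$ by the reverse of its image under $\varphi$. The labels cancel, so $\chi(\varphi)=1$. Now use Lemma \ref{l4} and the fact that $\Cr_2(K)$ fixes $o$.

(iii) If $t_n^{\pm 1}$ is the label of an edge of $S(\varphi)$, then $2n-1\leq 4r-2$ by Proposition \ref{p1}(iii). $\Box$

Composing $\chi$ with the map which sends $t_n$ to $1$ for all $n<2r$, we obtain the answer to Ritt's question.

\begin{co}\label{c2}
For every $r\geq 1$ there is a normal subgroup $N_r$ of $G$ which contains all de Jonqui\`eres transformations and all transformations of order at most $r$, such that $G/N_r$ is a free group of infinite rank. In particular, these transformations and their conjugates do not generate $G$. The transformation $\varphi_{2r}$ is not a product of them.
\end{co}

\begin{co}\label{c3}
Every countable group is a quotient of $G$. The group $G$ is not perfect, and it is not generated by its elements of finite order.
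\end{co}

\end{document}
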